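\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sD}{\mathcal D}
\newcommand{\sL}{\mathcal L}
\newcommand{\ha}{\tfrac12}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The moonshine module up to weight three]{On vertex operator algebras which agree with the moonshine module up to weight three}
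\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex operator algebra, of any central charge, such that

(a) $V_0=\C\vac$;

(b) $V_2$ is isomorphic to the Griess algebra;

(c) $\dim V_3\le\dim \Vn_3$.

\noindent We prove that $V_2$ generates either a symmetric power of the moonshine module $\Vn$ or a member of an explicit one-parameter family. It follows that $V\cong\Vn$ as soon as one weight space of $V$ is smaller than the corresponding weight space of the symmetric square of $\Vn$. This bound is best possible in every weight $n\ge4$. At central charge $24$ it is also enough that $V$ be $C_2$-cofinite. The main step is a presentation of $\Vn$ as a Lie conformal algebra, with relations of weight at most three.
\end{abstract}

\maketitle

\section{Introduction}

Frenkel, Lepowsky and Meurman \cite{FLM} constructed the moonshine vertex operator algebra $\Vn$ and conjectured that it is the only holomorphic vertex operator algebra (VOA) of central charge $24$ without vectors of weight one. Its weight two space $B=\Vn_2$, with the product $ab=a_1b$, is the Griess algebra.

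The first uniqueness theorems are due to Dong, Griess and Lam \cite{DGL}. They take a VOA $V$ of central charge $24$ with $V_1=0$ and $V_2\cong B$, and prove $V\cong\Vn$ in two cases. In their first theorem $V$ is $C_2$-cofinite and has no irreducible module other than itself. In their second theorem nothing is assumed about modules; instead $V$ is simple and
\begin{equation}\label{dgl}
\dim V_n\le\dim\Vn_n\qquad\text{for all }n\ge3 .
\end{equation}
For strongly rational holomorphic VOAs, the hypothesis on $V_2$ was later replaced by the existence of a Virasoro frame \cite{LY}, and then of two orthogonal Ising vectors \cite{ALY}. A recent preprint of Dong, Jiang, Jing and Ren \cite{DJJR} removes it altogether. These results depend on $V$ being holomorphic, and they do not apply in the setting of the second theorem.

In this paper we keep only the case $n=3$ of \eqref{dgl}, drop the hypothesis on the central charge, and determine what can happen. Our conditions are:

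\smallskip
(a) $V_0=\C\vac$;

(b) $V_2$, with the product $a_1b$, is isomorphic to $B$;

(c) $\dim V_3\le \dim\Vn_3=21493760$.
\smallskip

\noindent Condition (b) forces $V_1=0$, and it implies (a) when $V$ is simple (Lemma \ref{oz}).

There are two families of examples. The first consists of the symmetric powers $S^N\Vn=((\Vn)^{\otimes N})^{S_N}$, $N\ge1$, of central charge $24N$. For the second, regard $\Vn$ as a Lie conformal algebra, take its enveloping vertex algebra, and identify the vacuum of $\Vn$ with $t\in\C$ times the new vacuum. This gives a VOA $U_t$ of central charge $24t$. Put $d_n=\dim\Vn_n$ and $d(q)=\sum d_nq^n$. The dimensions $s_n=\dim (S^2\Vn)_n$ and $u_n=\dim(U_t)_n$ are given by
\[
\sum_n s_nq^n=\frac{d(q)^2+d(q^2)}2,\qquad
\sum_n u_nq^n=\prod_{m\ge2}(1-q^m)^{-d_m}.
\]
We have $d_n<s_n\le u_n$ for all $n\ge4$. For example $d_4=864299970$ and $s_4=u_4=20246053140$.

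\begin{thmm}\label{mt1}
Let $V$ be a VOA of central charge $c_V$ satisfying {\rm(a)--(c)}. Then $V\cong\Vn$ in each of the following cases:

{\rm(i)} $\dim V_n<s_n$ for a single $n$;

{\rm(ii)} $c_V\notin\{48,72,96,\dots\}$ and $\dim V_n<u_n$ for a single $n$;

{\rm(iii)} $c_V\notin\{48,72,96,\dots\}$, and $V$ is $C_2$-cofinite or, more generally,
\[
\liminf_{n\to\infty}\ \frac{\log \dim V_n}{n/\log n}<4\pi^2 .
\]
\end{thmm}

The bounds in (i) and (ii) cannot be improved in any weight $n\ge4$. The first is attained by the simple VOA $S^2\Vn$. The second is attained at every central charge by some $U_t$; at central charge $24$ this is the non-simple VOA $U_1$. Both theorems of \cite{DGL} are special cases of (i), since the hypotheses of their first theorem give $\dim V_n=d_n$ \cite[Lemma 7.3]{DGL}. By (iii), the assumption on modules in that theorem can be replaced by the one inequality (c).

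Theorem \ref{mt1} is a consequence of a classification.

\begin{thmm}\label{mt2}
Let $V$ be a VOA satisfying {\rm(a)--(c)} and put $t=c_V/24$. Then either the subalgebra generated by $V_2$ is isomorphic to $U_t$, or $t$ is a positive integer and this subalgebra is isomorphic to $S^t\Vn$.
\end{thmm}

The classification in turn rests on the following presentation. We say that a VOA has \emph{OZ type} if $V=\C\vac\oplus\bigoplus_{n\ge2}V_n$.

\begin{thmm}\label{mt3}
The space $B$ generates $\Vn$ as a Lie conformal algebra. Let $V$ be a VOA of OZ type and let $\iota:B\to V_2$ be an algebra homomorphism which takes the conformal vector to the conformal vector. Assume that, for all finite families $a^i,b^i\in B$,
\begin{equation}\tag{R}
\sum_i a^i_0b^i=0\ \text{ in }\Vn_3\quad\Longrightarrow\quad
\sum_i\iota(a^i)_0\,\iota(b^i)=0\ \text{ in }V_3 .
\end{equation}
Then $\iota$ extends to a homomorphism of Lie conformal algebras $\varphi:\Vn\to V$, and $\varphi(\vac)=(c_V/24)\vac$.
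\end{thmm}

Condition (c) serves only to obtain (R). For unitary VOAs, (R) follows from (b) alone. We deduce that the unitary VOAs which satisfy (a) and (b) and are generated in weight two are exactly the $S^N\Vn$ (Corollary \ref{unitary}).

Our proof does not use Virasoro frames, which are not available when the Virasoro subalgebras are not known to be minimal models. We work instead with the twisted half $V_\Lambda^{T,+}$ of $\Vn$. The quadratic expressions in the $24$ free bosons generate this half from its weight two space, and we first construct $\varphi$ on it so as to commute with them. A minimal counterexample argument, which uses three minimal vectors $\alpha=\beta+\gamma$ of the Leech lattice, then shows that $\varphi$ also commutes with the lattice vertex operators. Triality gives three such maps, and we glue them.

Several ideas come from earlier work. The family $U_t$ is an analogue of the VOAs of Ashihara and Miyamoto \cite{AM}, whose weight two space is a Jordan algebra. The simplicity of those VOAs was studied in \cite{NS} and, by means of $\mathfrak{sp}_\infty$, in \cite{Z}. As a vector space $U_t$ is a complex symmetric power in the sense of Etingof \cite{E}, and growth of order $n/\log n$ is known for permutation orbifolds \cite{BKM}. Lemma \ref{dense}(1) is due to D'Andrea \cite{DA}. Lemma \ref{glue} adapts the classical argument that the Steinberg relations define a central extension. The passage from polynomial symbols to infinite matrices is in the spirit of Kac and Radul \cite{KR}.

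We have not been able to decide whether (c) can be omitted from Theorem \ref{mt1}(i) for non-unitary $V$. The product on $V_2$ by itself seems to constrain $V$ rather weakly; compare Roitman's embedding theorem \cite{R}.

\section{Notations}

The ground field is $\C$. VOAs are as in \cite{FLM}, so their weight spaces are finite dimensional and vanish in sufficiently negative weights.

\medskip
$u_n$: the modes of $u$, defined by $Y(u,z)=\sum u_nz^{-n-1}$; those with $n\ge0$ are called \emph{nonnegative};

$\omega$, $\partial$: the conformal vector and the operator $L(-1)=\omega_0$;

$\overline V$: the quotient $V/\C\vac$;

$W^{\pm}$, $F$, $J$, $x_{hk}$, $\omega_h$, $E^\alpha$: subspaces and vectors used to describe $\Vn$, see Section \ref{moon};

$\sD$, $\pr$, $\hat a$: see Section \ref{moon};

$\fs$, $\fp$, $X^d_{ij}(f)$, $\fg$: see Section \ref{twist}.

\section{Lie conformal algebras}

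A vertex algebra, equipped only with $\partial$ and the products $u_nv$ for $n\ge0$, is a Lie conformal algebra \cite{K}. For subspaces $X,Y$ we write $[X,Y]=[Y,X]$ for the span of the $\partial^k(x_ny)$ with $x\in X$, $y\in Y$ and $k,n\ge0$. The operators $u_0$ are derivations of all the products. For $m\ge0$ we have
\begin{equation}\label{iter}
(u_mv)_n=\sum_{j=0}^m(-1)^j\binom mj[u_{m-j},v_{n+j}],\qquad(\partial u)_n=-nu_{n-1}.
\end{equation}
So the vectors whose nonnegative modes preserve a given subspace form a Lie conformal subalgebra. The vacuum is central, and hence $\overline V$ is again a Lie conformal algebra.

Let $V$ have OZ type. Then $V_2$ is a commutative algebra and $a_3b=(a,b)\vac$ defines a symmetric invariant form on it. For $a,b,c\in V_2$ the commutator formula gives
\begin{gather}
[a_m,b_n]=(a_0b)_{m+n}+m(ab)_{m+n-1}\qquad(m,n\ge0),\label{comm}\\
c_2a_0b=c(ab)-a(cb)+(ca)b.\label{lower}
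\end{gather}
The second formula follows from $c_2b=0$ and $[c_2,a_0]=[c_1,a_1]+(ca)_1$.

\begin{lem}\label{oz}
Let $V$ satisfy {\rm(b)}. Then $V_1=0$, $V_n=0$ for $n<0$, and $\omega/2$ is the identity of $V_2$. If $V$ is simple then {\rm(a)} holds.
\end{lem}

\begin{proof}
The left identity $\omega/2$ is two-sided because $B$ is commutative. For $u\in V_1$ the operator $(\partial u)_1=-u_0$ is a derivation of $V_2$, so $\partial u=(\partial u)_1(\omega/2)=0$. A vector killed by $\partial$ is central, and is therefore killed by $L(0)$. Thus $V_1=0$.

The rest is as in \cite[Lemma 7.1]{DGL}. If the lowest weight $n$ were negative, $\mathfrak{sl}_2$-theory would make $\partial^{1-n}:V_n\to V_1$ injective. Since $\partial V_0=0$, the space $V_0$ is central, and Schur's lemma gives the last assertion.
\end{proof}

\begin{lem}\label{dense}
{\rm(1)} If $v\in\Vn\setminus\C\vac$, then the vectors $u_nv$ with $u\in\Vn$ and $n\ge0$ span $\Vn$.

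{\rm(2)} On a finite dimensional subspace of $\Vn$, every endomorphism of $\Vn$ agrees with a linear combination of modes.
\end{lem}

\begin{proof}
By \cite[Proposition 4.5.7]{LL}, on any finite dimensional subspace
\[
u_pw_q=\sum_{i=0}^m\sum_{j=0}^l\binom{p-l}i\binom lj(u_{p-l-i+j}w)_{q+l+i-j}
\]
for large $l$ and $m$. The last index is at least $q$. So the span in (1) is a submodule. It contains $L(0)v\neq0$, and $\Vn$ is simple. Part (2) follows from the same formula and the Jacobson density theorem.
\end{proof}

\section{The vertex operator algebras $U_t$}

Let $U_t$ be the enveloping vertex algebra of the Lie conformal algebra $\Vn$ (see \cite{K} and \cite[Theorem 7.12]{BK}), with the central element $\vac\in\Vn$ set equal to $t$ times the vacuum. Every homomorphism of Lie conformal algebras from $\Vn$ to a vertex algebra $V$ with $\vac\mapsto t\vac$ extends to a vertex algebra homomorphism $U_t\to V$.

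Let $P=\bigoplus_{k\ge0}P^k$ be the symmetric algebra of $\Vn_+=\bigoplus_{n\ge2}\Vn_n$, with $k$ the polynomial degree. By the Poincar\'e--Birkhoff--Witt theorem, $U_t$ and $P$ have the same graded dimension. Thus $U_t$ is a VOA, with conformal vector $\omega$ and central charge $24t$, and it satisfies (a)--(c).

\begin{prop}\label{ideals}
If $t\notin\Z_{\ge0}$ then $U_t$ is simple. If $N\in\Z_{\ge0}$ then $U_N$ has exactly one nonzero proper ideal, and the quotient is $S^N\Vn$, where $S^0\Vn=\C$.
\end{prop}

\begin{proof}
For $X\in\End\Vn$ write $X\vac=a\vac+b$ and $Xv=\lambda(v)\vac+Mv$, where $b,v,Mv\in\Vn_+$. Extend $M$ and $\lambda$ to derivations $\tilde M$ and $\tilde\lambda$ of $P$, and set
\begin{equation}\label{rho}
\rho(X)p=bp+(t-k)ap+\tilde Mp+(t-k+1)\tilde\lambda p\qquad(p\in P^k).
\end{equation}
For $t\notin\Z$ this is the action of $X$, as a derivation, on the formal expressions $t(t-1)\cdots(t-k+1)\vac^{t-k}p$. Since \eqref{rho} is polynomial in $t$, it defines a Lie algebra representation for every $t$, and $\rho(\mathrm{id})=t$.

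The operators $\rho(v_n)$ therefore make $P$ a graded $U_t$-module. Those with $n\ge0$ kill $1\in P$, so there is a module map $U_t\to P$ taking the vacuum to $1$. It is onto, because for $v\in\Vn_+$ the operator $\rho(v_{-1})$ is multiplication by $v$ up to terms which do not raise $k$. Comparing graded dimensions, it is bijective.

The vector $\rho(X)p$ depends only on the restriction of $X$ to a finite dimensional subspace determined by $p$. By Lemma \ref{dense}(2), the ideals of $U_t$ are the subspaces of $P$ stable under all $\rho(X)$. The $P^k$ are irreducible and inequivalent under the operators $\tilde M$, so an ideal is a sum of some of them. By \eqref{rho}, an ideal which contains $P^k$ contains $P^{k+1}$, and it contains $P^{k-1}$ unless $k=t+1$. Hence there is a nonzero proper ideal exactly when $t=N\in\Z_{\ge0}$, and it is $\bigoplus_{k>N}P^k$.

Sending $v$ to the sum of its copies in the $N$ tensor factors gives a homomorphism $U_N\to S^N\Vn$. The target has the graded dimension of $\bigoplus_{k\le N}P^k$. So the kernel is the ideal just found, and the map is onto.
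\end{proof}

\section{The moonshine vertex operator algebra $\Vn$}\label{moon}

We use the following known facts. The VOA $\Vn$ is simple and unitary \cite{FLM}, \cite{DL}, and its modules are direct sums of copies of $\Vn$ \cite{D}, \cite{DLM}. The algebra $B$ is simple and has, up to a scalar, one symmetric invariant bilinear form \cite[Section 7]{DGL}. The Monster module $\Vn_3/\partial B$ is irreducible, of dimension $21296876$ \cite{Bo}.

Next we recall the construction in \cite{FLM}. Let $\Lambda$ be the Leech lattice and $\fh=\C\otimes\Lambda$. For a nondegenerate subspace $\fk\subset\fh$, let $F(\fk)$ be the twisted Fock space. This is the polynomial algebra on the $h(-r)$ with $h\in\fk$ and $r\in\ha+\Z_{\ge0}$, where $[h(r),k(s)]=r(h,k)\delta_{r+s,0}$. It is graded by the \emph{level} $\ell$, with $\ell(h(-r))=r$, and $F(\fk)_m$ denotes the part of level $m$. The parts of integral and of nonintegral level are $F^+(\fk)$ and $F^-(\fk)$. We write $F=F(\fh)$. Then
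\[
\Vn=W^+\oplus W^-,\qquad W^+=V_\Lambda^+,\qquad W^-=F^-\otimes T,
\]
where $\dim T=2^{12}$. The weight on $W^-$ is the level plus $\frac32$. Let $z_1$ be the involution which acts by $\pm1$ on $W^\pm$.

Put $x_{hk}=h(-1)k(-1)\vac$, and $\omega_h=\ha x_{hh}$ when $(h,h)=1$. Let $J(\fk)$ be the span of the $x_{hk}$ with $h,k\in\fk$, let $J=J(\fh)$, and let $\omega_{\fk}$ be the sum of the $\omega_h$ over an orthonormal basis of $\fk$. On $W^-$ we have
\begin{equation}\label{quad}
(x_{hk})_n=\sum_{r+s=n-1}:\!h(r)k(s)\!:+\tfrac18(h,k)\delta_{n,1}.
\end{equation}
The space $W_2^+$ is spanned by $J$ and the vectors $E^\alpha=e^\alpha+e^{-\alpha}$, where $\alpha\in\Lambda$ has norm $4$ and the lifts are chosen so that $E^\alpha\in V_\Lambda^+$. The modes of $E^\alpha$ on $W^-$ involve only the $\alpha(r)$ and an operator on $T$.

Triality \cite[Chapters 10--12]{FLM} provides a four-group $A=\{1,z_1,z_2,z_3\}$ of automorphisms of $\Vn$ whose normalizer permutes the $z_i$ transitively. It lies in the normal extraspecial subgroup of the centralizer $2^{1+24}.Co_1$ of $z_1$, and so it fixes $J$ pointwise.

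The fixed space of this centralizer on $B$ is $\C\omega$. For dual bases $\{b_i\}$, $\{b^i\}$ of $W^-_2$, the vector $\sum b_ib^i$ is fixed and is not orthogonal to $\omega$. Therefore
\begin{equation}\label{omega}
\omega\in\operatorname{span}\{bb'\mid b,b'\in W_2^-\}.
\end{equation}

\begin{lem}\label{three}
If $V$ satisfies {\rm(a)--(c)}, then any algebra isomorphism $\iota:B\to V_2$ satisfies {\rm(R)}.
\end{lem}

\begin{proof}
The span of the $a_0b$ in $\Vn_3$ is a Monster submodule. It contains $\partial B$, and also the vector $(\omega_h)_0x_{hk}=h(-2)k(-1)\vac\notin\partial B$ for orthonormal $h,k$. So it is all of $\Vn_3$.

Identify $V_2$ with $B$. For $x$ in $V_3$ or $\Vn_3$, define $\kappa(x)\in\End B$ by $\kappa(x)c=c_2x$. The map $\kappa$ is injective on $\Vn_3$, because its kernel is orthogonal to all $c_0b$. By \eqref{lower}, $\kappa(a_0b)$ is the same in $V$ and in $\Vn$. Hence $\kappa(V_3)$ contains $\kappa(\Vn_3)$, which has dimension $d_3$. By (c), $\kappa$ is injective on $V_3$, and (R) follows.
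\end{proof}

From now until the end of the proof of Theorem \ref{mt3}, $V$ and $\iota$ are as in that theorem. For $a\in B$ we let $a_n$ act on $V$ as $\iota(a)_n$. We shall construct $\varphi$ through its graph in the Lie conformal algebra
\[
\sD=\overline{\Vn}\oplus\overline V .
\]
Let $\pr:\sD\to\overline{\Vn}$ be the projection, and put $\hat a=(a,\iota(a))$ for $a\in B$. By (R), every linear relation among the vectors $a$, $\partial a$ and $a_nb$ of $\overline{\Vn}$, with $a,b\in B$ and $n\ge0$, also holds among the vectors $\hat a$, $\partial\hat a$ and $\hat a_n\hat b$.

\begin{lem}\label{glue}
Let $\bigoplus_{g\in G}\mathfrak r^g$ be a subalgebra of $\overline{\Vn}$ graded by an elementary abelian $2$-group $G$. For $g\ne0$ let $\Gamma^g\subset\sD$ be a $\partial$-stable subspace which $\pr$ maps injectively into $\mathfrak r^g$. Assume that

{\rm(1)} $[\Gamma^g,\Gamma^h]\subset\Gamma^{g+h}$ for distinct nonzero $g,h$;

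{\rm(2)} each nonzero $\Gamma^g$ equals $[\Gamma^h,\Gamma^{g+h}]$ for some $h\neq0,g$;

{\rm(3)} the subalgebra $\sL$ generated by the $\Gamma^g$ contains $\hat\omega$.

\noindent Then $\pr$ is injective on $\sL$.
\end{lem}

\begin{proof}
Put $H=\sum_g[\Gamma^g,\Gamma^g]$. By \eqref{iter} and (1), $[\Gamma^g,\Gamma^g]$ normalizes $\Gamma^h$ for $h\neq g$. By (2) it then normalizes $\Gamma^g$ as well. Hence $\sL=H+\sum_g\Gamma^g$. Let $K$ be the kernel of $\pr$ on $\sL$. Since $\pr H\subset\mathfrak r^0$, we have $K\subset H$, and so $[K,\Gamma^g]\subset K\cap\Gamma^g=0$. Thus $K$ is central in $\sL$, and $\hat\omega_1K=0$. But $\hat\omega_1$ is invertible on $\sD$.
\end{proof}

\section{The twisted sector}\label{twist}

Fix an orthonormal basis $h_1,\dots,h_{24}$ of $\fh$ and write $x_{ij}=x_{h_ih_j}$. Let $\fs\subset\overline{\Vn}$ be the span of the vectors $h_i(-m)h_j(-n)\vac$ with $m,n\ge1$. It is a Lie conformal subalgebra, graded by $\Z_2^{24}$ according to the parity of the number of occurrences of each $h_i$.

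\begin{lem}\label{bilin}
The subalgebra of $\sD$ generated by $\hat J$ is mapped isomorphically onto $\fs$ by $\pr$.
\end{lem}

\begin{proof}
The derivations $\delta_i=(\hat\omega_{h_i})_0$ have sum $\partial$. By (R) they commute, and $\delta_k\hat x_{ij}=0$ for $k\ne i,j$. For $i\neq j$ put
\[
\Gamma_{ij}=\C[\delta_i,\delta_j]\hat x_{ij}=\C[\partial,\delta_i]\hat x_{ij}.
\]
It is mapped bijectively onto the span of the $h_i(-m)h_j(-n)\vac$, because the vectors $\delta_i^a\delta_j^b\hat x_{ij}$ are mapped to a basis. For distinct $i,j,k$,
\[
(\delta_i^a\hat x_{ij})_n(\delta_k^b\hat x_{jk})=\delta_i^a\delta_k^b\big((\hat x_{ij})_n\hat x_{jk}\big).
\]
The product in parentheses on the right is $\delta_i\hat x_{ik}$ for $n=0$, is $\hat x_{ik}$ for $n=1$, and vanishes for $n\ge2$. So $[\Gamma_{ij},\Gamma_{jk}]=\Gamma_{ik}$. In the same way $[\Gamma_{ij},\Gamma_{kl}]=0$ for four distinct indices. Since $x_{ij}x_{ij}=x_{ii}+x_{jj}$, the $\Gamma_{ij}$ generate the same subalgebra as $\hat J$. Lemma \ref{glue} now gives injectivity.

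The operator $(x_{ij})_1$ takes $h_i(-m)h_j(-n)\vac+h_j(-m)h_i(-n)\vac$ to
\[
(m+n)\big(h_i(-m)h_i(-n)\vac+h_j(-m)h_j(-n)\vac\big).
\]
Using three indices we obtain every $h_i(-m)h_i(-n)\vac$, so the image is $\fs$.
\end{proof}

Let $\fp$ be the Lie algebra of nonnegative modes of $\fs$. It is spanned by symbols $u_n$, for $u\in\fs$ and $n\ge0$, subject only to linearity in $u$ and $(\partial u)_n=-nu_{n-1}$. It acts on $F$, and by Lemma \ref{bilin} it acts on $\sD$. Let $\fp_d$ be the part which raises weights by $d$.

As a $\C[\partial]$-module, $\fs$ is free on the vectors $h_i(-1)h_j(-l-1)\vac$, where either $i<j$ and $l\ge0$, or $i=j$ and $l\geq 0$ is even. Such a vector has a mode in $\fp_d$ exactly when $l\ge d-1$. Up to a nonzero factor and an additive constant, this mode acts on $F$ as
\[
\sum_s(s+1)\cdots(s+l):\!h_i(-d-s)h_j(s)\!:.
\]
When $i=j$ we may symmetrize the coefficient under $s\mapsto-d-s$, which does not change its degree. Put $\Pi_d(s)=(s+1)\cdots(s+d-1)$, with $\Pi_d=1$ for $d\le1$. Comparing degrees, we see that the elements of $\fp_d$ are in bijection with the sums $\sum_{i\le j}X_{ij}^d(f_{ij})$, where the $f_{ij}$ are polynomials divisible by $\Pi_d$ and $f_{ii}(s)=f_{ii}(-d-s)$. Here $X^d_{ij}(f)$ acts on $F$ as
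\[
\sum_{s\in\frac12+\Z}f(s):\!h_i(-d-s)h_j(s)\!:,
\]
plus a constant if $i=j$ and $d=0$. We use the same notation for $i>j$. In particular $\fp$ acts faithfully on $F$, and we may compute its brackets there.

For distinct $i,j,k$ we find
\begin{equation}\label{br1}
[X_{ik}^d(f),X_{kj}^e(g)]=X_{ij}^{d+e}\big((s+e)f(s+e)g(s)\big).
\end{equation}
For $i\ne j$ and $f(s)=f(-d-s)$, with $d=1$ in the second formula,
\begin{align}
[(x_{ij})_1,X^d_{ij}(f)]&=\tfrac d2\big(X_{ii}^d(f)+X_{jj}^d(f)\big),\label{br2}\\
[(x_{ij})_2,X^1_{ij}(f)]&=X_{ii}^0(\tilde f)+X^0_{jj}(\tilde f),\label{br3}
\end{align}
where $2\tilde f(s)=(s+1)f(s)-(s-1)f(s-1)$. Since $\tilde f$ has the same degree as $f$, every even polynomial occurs as an $\tilde f$.

Let $\fg\subset\End F$ be the span of the operators $h(r)k(s)+k(s)h(r)$, a Lie algebra of type $\mathfrak{sp}_\infty$. It is generated by the $h_i(r)h_j(s)$ with $i\neq j$. The zeros of $\Pi_d$ are integers. So, by Lagrange interpolation, each of these generators agrees with some $X_{ij}^d(f)$ on any prescribed finite set of levels of $F$.

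\begin{lem}\label{irr}
If $\fk\subset\fh$ is nondegenerate of dimension at least $3$, then $F^+(\fk)$ and $F^-(\fk)$ are irreducible under the nonnegative modes of $J(\fk)$.
\end{lem}

\begin{proof}
The discussion above applies with $\fk$ in place of $\fh$. By interpolation, an invariant subspace is invariant under all $h(r)k(s)$ with $h,k\in\fk$, and these operators act irreducibly on $F^\pm(\fk)$.
\end{proof}

\begin{prop}\label{fock}
There is a weight preserving linear map $\phi:W^-\to\overline V$ which equals $\iota$ on $W_2^-$ and commutes with the nonnegative modes of $J$.
\end{prop}

\begin{proof}
Fix a member $\tau$ of a basis of $T$ and identify $F^-\otimes\tau$ with $F^-$. Let $N_0=\{\hat v\mid v\in F_{1/2}\}$, let $N_1$ be the span of the $\hat a_0N_0$ for $a\in J$, and let $N\subset\sD$ be the $\fp$-module generated by $N_0$. It suffices to prove that $\pr:N\to F^-$ is bijective. By \eqref{quad},
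\begin{equation}\label{lev}
(x_{hk})_0\,g(-\ha)=h(-\ha)k(-\ha)g(-\ha)+\ha(k,g)h(-\tfrac32)+\ha(h,g)k(-\tfrac32).
\end{equation}
These vectors span $F_{3/2}$. By (R), $\pr$ maps $N_0\oplus N_1$ bijectively onto $F_{1/2}\oplus F_{3/2}$.

\medskip\noindent
\textbf{Step 1.} \emph{$\fp_dN_0\subset N_0\oplus N_1$ for $d\le1$.}

For $a\in J$ we have $a_1N_0\subset N_0$, and $a_2N_1\subset N_0$ by \eqref{lower}. We claim that $a_1N_1\subset N_1$. For $w\in N_1$ with $\pr w=v$, define $\theta_a(v)\in V_3$ by the condition $a_1w-(0,\theta_a(v))\in N_1$. It is linear in $a$ and in $v$.

Take $a=\omega_h$. Then $[a_1,a_0]=a_0$, and $[a_1,b_0]=0$ for $b\in J(h^\perp)$. So $\theta_a$ kills $b_0F_{1/2}$ for all $b\in J(h^\perp)+\C a$. By \eqref{lev}, these spaces span the kernel of the functional
\[
\xi_h:\quad g(-\tfrac32)\mapsto-(g,h),\qquad
\prod_{i=1}^3g_i(-\ha)\mapsto\prod_{i=1}^3(g_i,h).
\]
Hence $\theta_{\omega_h}(v)=\xi_h(v)y_h$ for some $y_h\in V_3$. Take a unit vector $h'\perp h$ and put $k^\pm=(h\pm h')/\sqrt2$. Then $\omega_h+\omega_{h'}=\omega_{k^+}+\omega_{k^-}$. The four corresponding functionals are linearly independent, as are the cubes of any four pairwise nonproportional linear forms on a plane. So $y_h=0$. The $\omega_h$ span $J$, and the claim follows.

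Thus the elements of $\fp_d$ which map $N_0$ into $N_d$, for $d=0,1$, are stable under bracketing with the $(x_{ij})_1=X_{ij}^0(1)$. They include the $X_{ij}^d(1)$. By \eqref{br1} and induction on $\deg f$, they include all $X^d_{ij}(f)$ with $i\ne j$. By \eqref{br2} and \eqref{br3} they include all $X_{ii}^d(f)+X_{jj}^d(f)$, and hence all $X^d_{ii}(f)$. For $d<0$ we have $\fp_dN_0=0$ for reasons of weight.

\medskip\noindent
\textbf{Step 2.} \emph{An element of $\fp_d$ which kills $F_{1/2}$ kills $N_0$.}

For $d\le1$ this follows from Step 1. Write $v_l=h_l(-\ha)$. We first prove the following by induction on $d\ge1$. Let $i\ne j$ and $l\ne i$, and let $f$ vanish at $-\ha,-\frac32,\dots,-d+\ha$, and also at $\ha$ if $l=j$. Then $X_{ij}^d(f)\hat v_l=0$.

For $d=1$ we have $X^1_{ij}(f)v_l=0$, and Step 1 applies. For $d>1$ choose $k\notin\{i,j,l\}$. Put $g(s)=s+\ha$ if $l\ne j$, and $g(s)=s^2-\frac14$ if $l=j$. Then $f(s)=(s+1)f_1(s+1)g(s)$, where $f_1$ is divisible by $\Pi_{d-1}$ and vanishes at $-\ha,\dots,-d+\frac32$. By \eqref{br1}, $X^d_{ij}(f)=[X^{d-1}_{ik}(f_1),X^1_{kj}(g)]$, and both entries kill $\hat v_l$ by induction.

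Now let $d\geq1$. The element $\sum X^d_{ij}(f_{ij})$ kills $F_{1/2}$ only if every $f_{ij}$ vanishes at $\ha,-\ha,\dots,-d-\ha$. Each term with $i\ne j$ then kills every $\hat v_l$; for $l=i$ we interchange the roles of $i$ and $j$. Likewise $X^d_{jk}(f_{ii})$ kills $N_0$ for all $j\neq k$. By \eqref{br2}, so does $X^d_{jj}(f_{ii})+X^d_{kk}(f_{ii})$, and hence so does $X_{ii}^d(f_{ii})$.

\medskip\noindent
\textbf{Step 3.} \emph{The Lie algebra $\fg$ acts on $N$, compatibly with $\pr$, and $N_0$ generates $N$ under this action.}

Call $w\in N$ \emph{smooth} if for every $d$ there is an $R$ such that $w$ is killed by all $x\in\fp_d$ which vanish on the levels $\le R$ of $F^-$. If $x$ is such an element and $y\in\fp_e$, then $[x,y]$ vanishes on the levels $\le R-|e|$. So the smooth vectors form a $\fp$-submodule. By Step 2 it is $N$.

Let $X$ be an operator of degree $d$ on $F^-$ which, for each $R$, agrees with some $x_R\in\fp_d$ on the levels $\le R$. For $w\in N$ the vector $x_Rw$ is independent of the choices once $R$ is large, and we call it $Xw$. These operators $X$ span a Lie algebra containing $\fg$, and we have defined a representation of it on $N$. On any given vector of $N$, an element $X^d_{ij}(f)$ with $i\ne j$ acts as a finite partial sum of its defining series, which lies in $\fg$. These elements generate $\fp$. So the $\fg$-module generated by $N_0$ is $\fp$-stable and equals $N$.

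\medskip\noindent
\textbf{Step 4.} \emph{$\pr:N\to F^-$ is bijective.}

Let $Q\subset F^-$ be the span of the $h(-r)$, with the basis $h_i(-r)$ ordered first by $r$ and then by $i$. Write $\fg=\fg^+\oplus\fg^0\oplus\fg^-$, according as there are two, one or no creation operators. Then $\fg^+=S^2Q$ is abelian, and $\fg^0$ is a copy of $\mathfrak{gl}_\infty$ whose derived algebra $\mathfrak{sl}_\infty$ has $Q$ as its natural module.

The Chevalley generators $\mathsf e_i,\mathsf f_i$ of $\mathfrak{sl}_\infty$ have degrees $0$ and $\pm1$. By Step 1, $\hat v_1$ is a highest weight vector of the first fundamental weight, with $\mathsf f_1^2\hat v_1=0$ and $\mathsf f_i\hat v_1=0$ for $i>1$. These relations define the natural module of each $\mathfrak{sl}_n$ \cite[Theorem 21.4]{H}. So $\hat v_1$ generates an $\mathfrak{sl}_\infty$-module $\hat Q\supset N_0$ which $\pr$ maps bijectively onto $Q$.

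The algebra $\fg^0$ is spanned by $\mathfrak{sl}_\infty$ and one diagonal element, which acts on $\hat v_1$ by a scalar. Hence $\hat Q$ is $\fg^0$-stable. The subalgebra $\fg^-$ kills $\hat v_1$ and is normalized by $\fg^0$, so it kills $\hat Q$. Therefore $N$ is spanned by the vectors
\begin{equation}\label{mono}
(q_1q_2)\cdots(q_{2m-1}q_{2m})\,\hat q_{2m+1}\qquad(q_i\in Q),
\end{equation}
where $\hat q\in\hat Q$ is the lift of $q$.

The kernel of $S^2Q\otimes Q\to S^3Q$ is an irreducible $\mathfrak{sl}_\infty$-module. It contains $v_1v_2\otimes v_3-v_1v_3\otimes v_2$, and $(v_1v_2)\hat v_3=(v_1v_3)\hat v_2$ by Step 1. So $(q_1q_2)\hat q_3$ is symmetric in its three arguments. As $\fg^+$ is abelian, \eqref{mono} is symmetric in all its arguments. It thus defines a surjection $F^-\to N$ whose composite with $\pr$ is the identity.
\end{proof}

\begin{prop}\label{expo}
The map $\phi$ commutes with the nonnegative modes of every vector in $W_2^+$.
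\end{prop}

\begin{proof}
For $\alpha\in\Lambda$ of norm $4$ and $n\ge0$, put $D_n^\alpha=E^\alpha_n\phi-\phi E^\alpha_n$. We must show that these maps vanish. They vanish on $W_2^-$: this is clear for $n\ge1$, and follows from (R) for $n=0$.

For a given $\alpha$ put $h=\alpha/2$ and $\fk=\alpha^\perp$, and omit the superscript. Let $b\in J(\fk)$, and let $x=x_{hk}$ with $k\in\fk$. In $\Vn$ we have $b_0E=0$, $bE=0$, $xE=0$ and $(\omega_h)_0E=\partial E$. The same relations hold in $V$. By \eqref{comm} and Proposition \ref{fock}, for $m,n\geq0$,
\begin{align}
b_mD_n&=D_nb_m,\label{d1}\\
x_1D_n-D_nx_1&=x_0D_{n+1}-D_{n+1}x_0,\label{d2}\\
(\omega_h)_0D_n-D_n(\omega_h)_0&=-nD_{n-1}.\label{d3}
\end{align}

Consider the expressions $D^\alpha_n(p\otimes q\otimes\tau)$, where $p\in F(\C h)$ and $q\in F(\fk)$ are homogeneous of opposite parities and $\tau\in T$. Call $\ell(p)-n$ the \emph{excess} of the expression. By \eqref{d1} and Lemma \ref{irr}, whether it vanishes does not depend on $q\ne0$. Taking $\ell(q)\le\ha$ and considering weights, we see that the excess of a nonzero expression is bounded below.

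Suppose that there is a nonzero expression. Let $\mu$ be the least excess of one, the minimum being taken over all $\alpha$, and fix $\alpha$ and $\tau$ for which it is attained. Choose $\beta,\gamma\in\Lambda$ of norm $4$ with $\alpha=\beta+\gamma$; there are $4600$ choices for $\beta$. Let $\fa$ be the plane they span. Fix a nonzero $q\in F(\fa^\perp)$ of level $0$ or $\ha$ such that $\mu+\ell(q)\notin\Z$. For $p\in F(\C h)$ of level in $\mu+\Z_{\ge0}$ put
\[
\xi(p)=D^\alpha_{\ell(p)-\mu}(p\otimes q\otimes\tau).
\]
Then $\xi$ is not identically zero.

\medskip\noindent
\textbf{Step 1.} \emph{On a monomial with $j$ factors, $\xi$ takes a value $c_j$ which depends only on $j$.}

Let $p$ be a monomial and $r>0$, with $n=\ell(p)+r-\mu\in\Z_{\ge0}$. Choose a unit vector $k\in\fk$ and a homogeneous $q'\in F(\fk)$ with $k(r)q'=q$. By minimality of $\mu$, both $D_n$ and $D_{n+1}$ kill $p\otimes q'\otimes\tau$. So \eqref{d2} gives
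\[
\sum_s\Big(D_n\big(h(-s)p\otimes k(s)q'\otimes\tau\big)-D_{n+1}\big(h(-s-1)p\otimes k(s)q'\otimes\tau\big)\Big)=0 .
\]
By \eqref{d1}, the summands lie in distinct eigenspaces of $(\omega_\fk)_1$, so each is zero. For $s=r$ this says that $\xi(h(-r)p)=\xi(h(-r-1)p)$. Any two monomials with $j$ factors can be raised to a common one by such moves.

\medskip\noindent
\textbf{Step 2.} \emph{We have $\mu\ge\frac32$, and $c_j\neq0$ for every $j\ge1$ with $j\equiv2\mu\pmod 2$.}

On $W^-$ we have $(\omega_h)_0=\ha h(-\ha)^2+\sum_{r>0}h(-r-1)h(r)$. Let $p$ be a monomial with $j$ factors in the domain of $\xi$, and put $n=\ell(p)+1-\mu$. Apply \eqref{d3} to $p\otimes q\otimes\tau$. The first term vanishes by minimality, and we get $\ha c_{j+2}+\ell(p)c_j=nc_j$. That is,
\[
c_{j+2}=2(1-\mu)c_j .
\]

If $\mu\le\ha$, the domain of $\xi$ contains $1$ or $h(-\ha)$. The corresponding vector $p\otimes q\otimes\tau$ has weight two, so $c_0=0$ or $c_1=0$ respectively. If $\mu=1$, then \eqref{d3} with $n=0$, applied to $1\otimes q\otimes\tau$, gives $c_2=0$. In these cases the recursion would give $\xi=0$. Hence $\mu\ge\frac32$. The factor $2(1-\mu)$ is then nonzero, so no $c_j$ vanishes.

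\medskip\noindent
\textbf{Step 3.} \emph{Let $w\in F(\fa)_\mu\otimes q\otimes T$ and $\delta\in\{\alpha,\beta,\gamma\}$. Then $(\omega_h)_1$ acts on $y=D_0^\delta w$ by the scalar $\frac1{16}+(\mu+1)(h,\delta/2)^2$.}

Complete $g=\delta/2$ to an orthonormal basis $g,g'$ of $\fa$. By minimality, $D_0^\delta$ kills the terms of $w$ which contain some $g'(-r)$. So we may take $w=p\otimes q\otimes\tau'$ with $p\in F(\C g)_\mu$. By \eqref{d1} for $\delta$,
\[
(\omega_{g'})_1y=\tfrac1{16}y,\qquad(\omega_{\delta^\perp})_1y=\big(\ell(q)+\tfrac{23}{16}\big)y .
\]
The weight of $y$ is $\mu+\ell(q)+\frac52$. Hence $(\omega_g)_1y=(\mu+1+\frac1{16})y$.

For $x=x_{gg'}$, formula \eqref{d2} gives
\[
x_1y=D^\delta_0x_1w+x_0D^\delta_1w-D^\delta_1x_0w .
\]
The expression $D_1^\delta w$ has excess $\mu-1$. Since $g'(s)w=0$ for $s>0$, the other two terms are sums over $s<0$ of expressions of excess $\mu+s$. So $x_1y=0$. Finally, if $h=ag+bg'$ then $\omega_h=a^2\omega_g+b^2\omega_{g'}+ab\,x$, and the assertion follows.

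\medskip\noindent
\textbf{Step 4.} \emph{The contradiction.}

As $(\beta,\gamma)=-2$, we have $(e^\beta)_0e^\gamma=\pm\beta(-1)e^\alpha$ and $(e^{-\beta})_0e^\gamma=0$. It follows that
\[
E_0^\beta E^\gamma=\pm2(\omega_{\beta/2})_0E^\alpha .
\]
By (R), the identity $[E_0^\beta,E_0^\gamma]=\pm2[(\omega_{\beta/2})_0,E_0^\alpha]$ holds on both $\Vn$ and $V$.

Write $\beta/2=\ha h+\frac{\sqrt3}2k$, where $h,k$ is an orthonormal basis of $\fa$. By Step 2 we can choose a monomial $p\in F(\C h)$ of level $\mu-\frac32$. Put
\[
v=p\,k(-\ha)\otimes q\otimes\tau\in F(\fa)_{\mu-1}\otimes q\otimes T.
\]
By minimality, $D_0^\alpha$, $D_0^\beta$ and $D^\gamma_0$ kill $v$. Comparing the identity on $v$ and on $\phi(v)$, we obtain
\[
D_0^\beta E_0^\gamma v-D_0^\gamma E_0^\beta v=\mp2\,D_0^\alpha(\omega_{\beta/2})_0v .
\]
The vectors $E_0^\gamma v$, $E_0^\beta v$ and $(\omega_{\beta/2})_0v$ lie in $F(\fa)_\mu\otimes q\otimes T$. By Step 3, $(\omega_h)_1$ acts on the left side by $\frac1{16}+\frac14(\mu+1)$ and on the right side by $\frac1{16}+\mu+1$. So both sides are zero.

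On the other hand $\omega_{\beta/2}=\frac14\omega_h+\frac34\omega_k+\frac{\sqrt3}4x_{hk}$. The only term of $(\omega_{\beta/2})_0v$ which contains no $k(-r)$ is $\frac{\sqrt3}8h(-\frac32)p\otimes q\otimes\tau$, and $D_0^\alpha$ kills the other terms by minimality. Hence $\xi(h(-\frac32)p)=0$, contrary to Step 2.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{mt3}]
Decompose $\Vn=W^0\oplus W^1\oplus W^2\oplus W^3$ under $A$. Here $W^0$ is the fixed space, and for $\{i,j,k\}=\{1,2,3\}$ the involution $z_i$ acts by $1$ on $W^i$ and by $-1$ on $W^j\oplus W^k$.

Choose $\sigma$ in the normalizer of $A$ with $\sigma z_1\sigma^{-1}=z_i$. The map $\iota\sigma$ also satisfies (R). Applying Propositions \ref{fock} and \ref{expo} to it, and composing with $\sigma^{-1}$, we get
\[
\phi_i:W^j\oplus W^k\to\overline V .
\]
This map equals $\iota$ in weight two and commutes with the nonnegative modes of $W^0_2\oplus W^i_2$. Since $\sigma J\subset W_2^0$, Lemma \ref{irr} shows that $W^j$ is generated from $W^j_2$ by the nonnegative modes of $W^0_2$. So $\phi_i$ and $\phi_k$ agree on $W^j$. Let $\Gamma^j\subset\sD$ be the graph of their common restriction. It is $\partial$-stable because $\omega\in W^0_2$.

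We check the hypotheses of Lemma \ref{glue}. The space $\Gamma^i$ lies in the subalgebra generated by the $\hat a$ with $a\in W_2^0\oplus W_2^i$. Its nonnegative modes therefore preserve the graph $\Gamma^j\oplus\Gamma^k$ of $\phi_i$. Applying $\pr$, we find $[\Gamma^i,\Gamma^j]\subset\Gamma^k$. Lemma \ref{dense}(1), applied to a nonzero vector of $W^j$, gives
\[
[W^i,W^j]=W^k,\qquad[W^j,W^j]=W^0 .
\]
The first equality shows that $[\Gamma^i,\Gamma^j]=\Gamma^k$. By \eqref{omega}, the subalgebra $\sL$ generated by the $\Gamma^j$ contains $\hat\omega$. Thus $\pr:\sL\to\overline{\Vn}$ is injective, and the second equality shows that it is onto. So $\sL$ is the graph of a weight preserving homomorphism $\overline\varphi:\overline{\Vn}\to\overline V$.

The algebra $\sL$ lies in the subalgebra generated by $\hat B$. Hence $B$ generates $\overline{\Vn}$ (for this one may take $V=\Vn$). It also generates $\Vn$, since $\omega_3\omega=12\cdot\vac$.

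By construction $\overline\varphi=\iota$ on $W_2^j$ for $j\neq0$. For $a\in W_2^0$, the vector $\hat a-(a,\overline\varphi(a))$ normalizes every $\Gamma^j$ and has first component zero. It therefore commutes with every $\Gamma^j$, hence with $\hat\omega$, and so it vanishes. Thus $\overline\varphi=\iota$ on $B$.

It remains to treat weight zero. Put $t=c_V/24$, and lift $\overline\varphi$ to the weight preserving map $\varphi:\Vn\to V$ with $\varphi(\vac)=t\vac$. By uniqueness of the invariant form on $B$ we have $(\iota(a),\iota(b))=t(a,b)$, the scalar being found from $a=b=\omega$. So
\begin{equation}\label{hom}
\varphi(a_nv)=\iota(a)_n\varphi(v)\qquad(a\in B,\ n\ge0)
\end{equation}
holds for homogeneous $v$, except possibly when $v$ has weight $m\ge3$ and $n=m+1$. In particular $\varphi$ commutes with $L(1)$. For a vector $v$ of weight $m$, in either VOA, we have $a_mv=0$ and $[L(1),a_m]=(2-m)a_{m+1}$. Therefore
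\[
(m-2)a_{m+1}v=a_mL(1)v,
\]
and \eqref{hom} follows by induction on $m$. The vectors $u$ such that $\varphi(u_nv)=\varphi(u)_n\varphi(v)$ for all $v$ and all $n\ge0$ form a Lie conformal subalgebra, by \eqref{iter}. It contains $B$, so it is $\Vn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
By Lemmas \ref{oz} and \ref{three}, Theorem \ref{mt3} applies to an isomorphism $B\to V_2$. It yields a vertex algebra homomorphism $U_t\to V$. Since $B$ generates $U_t$, the image is the subalgebra generated by $V_2$. This image is not $\C\vac$, and the result follows from Proposition \ref{ideals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt1}]
Let $U$ be the subalgebra generated by $V_2$. If $U\cong\Vn$, then $V$ is a direct sum of copies of $\Vn$ with their usual grading, and (a) gives $V=U$.

Suppose then that $V\not\cong\Vn$. By Theorem \ref{mt2}, $U$ is some $U_t$, or $S^N\Vn$ with $N\ge2$. In both cases $\dim V_n\ge s_n$ for all $n$. This proves (i). If $c_V\notin\{48,72,\dots\}$ then only $U_t$ can occur, so $\dim V_n\ge u_n$ for all $n$. This proves (ii).

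For (iii), recall that $\log d_m\sim4\pi\sqrt m$. Put $m=\lceil(\log n)^2/4\pi^2\rceil$ and $k=\lfloor n/m\rfloor$. Since $\partial$ is injective in positive weights,
\[
u_n\ge u_{km}\ge\dim S^k(\Vn_m)\ge(d_m/k)^k .
\]
Here $\log d_m\sim2\log n$ and $k\le n$. Hence $\log u_n\ge(4\pi^2-o(1))\,n/\log n$, and the growth condition in (iii) implies the hypothesis of (ii). Finally, a $C_2$-cofinite VOA of OZ type is spanned by ordered monomials in the negative modes of finitely many vectors of positive weight \cite{GN}. So $\log\dim V_n=O(\sqrt n)$ in that case.
\end{proof}

As an application we classify the unitary VOAs generated by the Griess algebra. No bound on dimensions is needed here. We refer to \cite{DL} for unitary VOAs.

\begin{cor}\label{unitary}
Let $V$ be a unitary VOA satisfying {\rm(a)} and {\rm(b)}. Then $c_V=24N$ for a positive integer $N$, and $V_2$ generates a subalgebra isomorphic to $S^N\Vn$. In particular $V\cong\Vn$ if $c_V<48$. Conversely, every $S^N\Vn$ is unitary and is generated by its weight two space.
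\end{cor}

\begin{proof}
Identify $V_2$ with $B$ and put $t=c_V/24>0$. Let $\theta$ and $\theta_0$ be the antilinear involutions of $V$ and $\Vn$. The Hermitian forms $t(a,\theta b)$ and $(a,\theta_0b)$ on $B$ are positive definite. So the automorphism $\theta_0\theta$ of $B$ is a positive operator for the second form. The automorphism group of $B$ is finite \cite{T}, and therefore $\theta=\theta_0$ on $B$. In both VOAs the adjoint of $a_n$ is then $(\theta_0a)_{2-n}$.

Let $x=\sum a^i_0b^i\in V$, and suppose that the same sum vanishes in $\Vn$. By \eqref{lower}, $c_2x=0$ for all $c\in B$. So $x$ is orthogonal to itself, and $x=0$. Thus (R) holds. As in the proof of Theorem \ref{mt2}, the subalgebra generated by $V_2$ is $U_t$ or $S^t\Vn$.

Suppose that it is $U_t$, and identify $U_t$ with $P$ as in Proposition \ref{ideals}. The equation $\rho(X)^*=\rho(X^*)$ holds when $X$ is a mode of a vector in $B$. By Theorem \ref{mt3} and \eqref{iter} it holds for all modes, and by Lemma \ref{dense}(2) it holds for all homogeneous $X\in\End\Vn$. Let $v\in B$ have Hermitian norm one in $\Vn$, and let $X$ send $\vac$ to $v$ and kill $\Vn_+$. Then \eqref{rho} gives
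\[
\|v^k\|^2=k(t-k+1)\|v^{k-1}\|^2 ,
\]
which is impossible for $k\ge t+1$. This proves the first assertion, and the second follows as in the proof of Theorem \ref{mt1}.

Finally, $S^N\Vn$ is the fixed subalgebra of a finite group of unitary automorphisms of $(\Vn)^{\otimes N}$, so it is unitary. It is generated in weight two because it is a quotient of $U_N$.
\end{proof}

\end{document}
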